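\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\intr}{\int_{\R^d}}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[A critical threshold for the pressureless Euler--Navier--Stokes system]{Global solutions and a critical threshold for the pressureless Euler--Navier--Stokes system in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cauchy problem, pressureless Euler equations, incompressible Navier--Stokes equations, critical threshold, large-time behavior.}

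\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the pressureless Euler equations coupled by a drag force to the incompressible Navier--Stokes equations in $\R^d$, $d\ge2$. We prove that a unique global strong solution exists under two conditions: the fluid velocity and the particle momentum are small in a space containing the critical Lorentz space $L^{d,1}$, and the particle velocity $u_0$ keeps $\det(I+\theta\nabla u_0)$ away from zero for $0\le\theta\le1$. The density is only assumed to be bounded, and its mass may be infinite. The density, the energy, and the Lipschitz norm of $u_0$ need not be small. The threshold for $\nabla u_0$ is sharp: beyond it, we prove finite-time blow-up for arbitrarily small densities and fluid velocities. For integrable data we obtain the optimal decay rate and the asymptotic profile, and we show that in the plane a particle cloud with nonzero momentum drifts to infinity like $\log t$.
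\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global regularity, singularity formation, and large-time behavior for the pressureless Euler--Navier--Stokes system (pressureless ENS system below) in dimension $d\ge2$:
\bq\label{ENS}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\quad x\in\R^d,\ t>0,\\
&\pa_tu+(u\cdot\nabla)u=v-u,\\
&\pa_tv+(v\cdot\nabla)v+\nabla p-\Delta v=\rho(u-v),\\
&\nabla\cdot v=0,
\end{aligned}
\eq
with initial data
\bq\label{ini}
(\rho,u,v)|_{t=0}=(\rho_0,u_0,v_0).
\eq
The unknowns are the density $\rho\ge0$ and velocity $u$ of a cloud of particles, and the velocity $v$ and pressure $p$ of the surrounding fluid. The first two equations imply the conservative form $\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\rho(u-v)$, and the two forms are equivalent where $\rho>0$. The system describes monokinetic distributions $\rho(x,t)\,dx\otimes\delta_{u(x,t)}$ in the Vlasov--Navier--Stokes model of sprays; see \cite{BEH,CJ,Lem2} for this connection.

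Small global solutions of related systems on the torus were constructed in \cite{CK,HKK}. In the whole space, Choi and Jung \cite{CJ} treated $d\ge3$ and data with $\rho_0>0$, $\rho_0\in L^1$, and
\[
\|\rho_0\|_{H^s}+\|u_0\|_{H^{s+2}}+\|v_0\|_{H^{s+1}}+\|v_0\|_{L^1}\ll1,\qquad s\ge2[d/2]+1.
\]
They obtained a global classical solution with $\|u\|_{H^{s+1}}^2+\|v\|_{H^s}^2\le C(1+t)^{-\alpha}$ for every $\alpha<d/2$. Choi, Jung, and Kim \cite{CJK} included $d=2$, lowered the regularity, and reached $\alpha=d/2$. Huang, Tang, and Zou \cite{HTZ} removed the smallness in $L^1$ and studied the optimality of the decay, and Lemari\'e \cite{Lem} worked in critical Besov spaces. The density is small in all of these results.

The closest work to ours is that of Danchin \cite{Dan}. For $d=3$ he allows any $\rho_0\in L^1\cap L^\infty$. He assumes that $v_0\in L^{3/2}$ (or $\dot B^{-1/2}_{2,\infty}$), and that the total energy, the Lipschitz norm of $u_0$, and the norm of $v_0$ in $H^1$ or $\dot B^{1/2}_{2,1}$ are all small. For $v_0\in L^1$ he also proves the optimal decay of the energy and the weak convergence of the density.

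Our purpose is to remove the restrictions on the dimension, the mass, the low frequencies of $v_0$, and the size of the energy, and to replace the smallness of $\nabla u_0$ by a sharp condition. We call the data \emph{admissible} if
\[
0\le\rho_0\in L^\infty,\quad u_0\in W^{1,\infty},\quad\sqrt{\rho_0}\,u_0\in L^2,\quad v_0\in L^2\cap Y,\quad\nabla\cdot v_0=0,
\]
where
\[
Y:=L^{d,1}(\R^d)+L^{2d}(\R^d).
\]
The space $Y$ contains $L^r$ for $d<r\le2d$, $H^s$ for $s>d/2-1$, and $\dot B^{d/2-1}_{2,1}$ if $d\ge3$. We set
\[
E:=\frac12\intr\big(\rho|u|^2+|v|^2\big)\,dx,\qquad D:=\intr\big(|\nabla v|^2+\rho|u-v|^2\big)\,dx,
\]
and
\[
\kappa(u_0):=\operatorname*{ess\,inf}_{y\in\R^d}\ \min_{0\le\theta\le1}\det\big(I+\theta\nabla u_0(y)\big).
\]
We write $X(y,t)$ for the flow of $u$ and $\PP$ for the Leray projection. Strong solutions are defined in Section \ref{sec:pre}, where we show that admissible data generate a unique maximal one on an interval $[0,T^*)$. Our main theorem is the following.

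\begin{theorem}\label{T1}
Let $d\ge2$ and $K\ge1$. There exist $\e_0,C>0$, depending only on $d$ and $K$, with the following property. Suppose that the admissible data $(\rho_0,u_0,v_0)$ satisfy
\begin{itemize}
\item[(i)] $\|\rho_0\|_{L^\infty}+\|u_0\|_{W^{1,\infty}}+E(0)\le K$ and $\kappa(u_0)\ge1/K$,
\item[(ii)] $\|v_0\|_Y+\|\rho_0u_0\|_Y\le\e_0$.
\end{itemize}
Then \eqref{ENS}--\eqref{ini} has a unique global strong solution. For all $t\ge0$ and almost every $y$,
\[
C^{-1}\rho_0(y)\le\rho(X(y,t),t)\le C\rho_0(y),\qquad\|u(t)\|_{W^{1,\infty}}\le C.
\]
Moreover, $E(t)+tD(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
Since $\kappa(u_0)\ge2^{-d}$ when $\|\nabla u_0\|_{L^\infty}\le1/2$, the small data of \cite{CJ}, and those of both existence theorems in \cite{Dan}, satisfy (i) and (ii). On the other hand, $\kappa(u_0)=1$ for shear flows and monotone fields of any size. Two classes of small data are not covered: those of infinite energy in \cite{Lem}, and those with unbounded density in \cite{CJK}.
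\end{remark}

In the plane the energy is scale invariant, and Theorem \ref{T1} gives a result without any smallness of the data.

\begin{corollary}\label{C1}
Let $d=2$ and let $(\rho_0,u_0,v_0)$ be any admissible data. For all sufficiently small $\beta>0$, the system \eqref{ENS} with drag terms $\beta^{-1}(v-u)$ and $\beta^{-1}\rho(u-v)$ has a unique global strong solution, and $\rho$ and $\nabla u$ are uniformly bounded.
\end{corollary}

The next theorem describes the large-time behavior for integrable data. Together with Theorem \ref{T1} it contains the main theorem of \cite{CJ}, including the endpoint $\alpha=d/2$.

\begin{theorem}\label{T2}
In addition to the assumptions of Theorem \ref{T1}, let $\rho_0,v_0\in L^1$, with no restriction on their size. Set
\[
m_0:=\intr\rho_0u_0\,dx,\qquad\Gamma(t):=\PP\big((4\pi t)^{-d/2}e^{-|x|^2/4t}m_0\big),\qquad b(t):=X(0,t).
\]
The following statements hold with constants depending on the data.
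\begin{itemize}
\item[(i)] $E(t)+tD(t)\le Ct^{-d/2}$ for $t\ge1$, and $t^{d/4}\|v(t)-\Gamma(t)\|_{L^2}\to0$. In particular,
\[
\lim_{t\to\infty}(8\pi t)^{d/2}\|v(t)\|_{L^2}^2=\frac{d-1}{d}|m_0|^2.
\]
\item[(ii)] There is $\rho_\infty\in L^1\cap L^\infty$ such that $\rho(\cdot+b(t),t)\to\rho_\infty$ strongly in $L^r$ for $1\le r<\infty$. If $d\ge3$, then $b(t)$ converges. If $d=2$, then
\[
b(t)=\frac{m_0}{8\pi}\log t+o(\log t).
\]
\item[(iii)] If also $(\rho_0,u_0,v_0)\in H^s\times H^{s+2}\times H^{s+1}$ for an integer $s>d/2+1$, again with no restriction on size, then the solution is classical, it belongs to $\mc([0,\infty);H^s\times H^{s+2}\times H^{s+1})$, and
\[
\|\rho(t)\|_{H^s}\le C,\qquad\|u(t)\|_{H^{s+2}}^2+\|v(t)\|_{H^{s+1}}^2\le\frac{C}{(1+t)^{d/2}}\quad\forall\,t\ge0.
\]
\end{itemize}
\end{theorem}

Finally, we show that the condition on $\kappa(u_0)$ marks a true threshold.

\begin{theorem}\label{T3}
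Let $d\ge2$, and let $u_0\in\mc^1\cap W^{1,\infty}$ satisfy $\nabla u_0(y)\to0$ as $|y|\to\infty$. Suppose that the smallest real eigenvalue $\lambda_*$ of the matrices $\nabla u_0(y)$, $y\in\R^d$, is less than $-1$, and that it is algebraically simple wherever it is attained. Set $T_*:=\log\frac{\lambda_*}{1+\lambda_*}$. For every $\zeta>0$ there is $\e>0$ such that, for all admissible data with this $u_0$ and
\bq\label{dilute}
\|\rho_0\|_{L^1\cap L^\infty}+\|v_0\|_{L^2\cap L^{2d}}\le\e,
\eq
we have
\[
|T^*-T_*|\le\zeta\quad\mbox{and}\quad\int_0^{T^*}\|\nabla\cdot u\|_{L^\infty}\,dt=\infty.
\]
If $\rho_0$ is continuous and positive, then $\|\rho(t)\|_{L^\infty}\to\infty$ as $t\to T^*$.
\end{theorem}

\begin{remark}
If instead all real eigenvalues of $\nabla u_0$ exceed $-1$, then $\kappa(u_0)>0$ by compactness, and \eqref{dilute} with $\e$ small gives a global solution by Theorem \ref{T1}. For example, let $u_0=\phi e_1$ with $\phi\in\mc_c^1$. The solution is global if $\min\pa_1\phi>-1$ and blows up if $\min\pa_1\phi<-1$. We do not treat $\lambda_*=-1$ or a multiple eigenvalue $\lambda_*$.
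\end{remark}

The proofs in \cite{CJ,CJK,Dan,Lem} control the density through $\int_0^\infty\|\nabla u\|_{L^\infty}\,dt$. In the plane, the corresponding integral can diverge even for the heat flow of a smooth $L^2$ field. We use instead that $\nabla\cdot v=0$ gives
\bq\label{null}
(\pa_t+u\cdot\nabla+1)(\nabla\cdot u)=-\tr\big((\nabla u)^2\big).
\eq
Hence the compression is controlled by $\int_0^\infty\|\nabla v\|_{L^\infty}^2\,dt$, and this quantity can be estimated from the dissipation alone. The large energy and the large gradient of $u_0$ are handled by following the solution for a long finite time, after which both $D$ and $\nabla u$ are small. For the blow-up, the difficulty is that the drag force grows with the density and might prevent the collapse. We show that it remains integrable in time in a subcritical norm.

Several ingredients come from earlier work. That the compressibility of inertial particles is quadratic in the fluid gradient was observed by Maxey \cite{Max}. The threshold for the uncoupled damped Burgers equation is part of the spectral dynamics of Liu and Tadmor \cite{LT}; see \cite{CT} for blow-up in the Euler-alignment system. The differential identity for $D$ is taken from Danchin \cite{DanV,Dan}, who also used the space $L^{2,1}$ for pressureless flows \cite{DanP}. Our uniqueness proof compares characteristics, as in \cite{HMMM}. The decay proof uses Schonbek's Fourier splitting \cite{Sch}, which was adapted to fluid-particle systems in \cite{HK}. The logarithmic drift is analogous to the behavior of a rigid disk in a planar Stokes flow \cite{EHL}.

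Section \ref{sec:pre} contains the basic inequalities and the local theory. Section \ref{sec:ap} gives a priori estimates for solutions with small dissipation. Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{sec:main}, \ref{sec:large}, and \ref{sec:blow}, respectively.

Throughout, matrices carry the operator norm, a dot denotes $\pa_t$ at fixed $y$, and
\[
q:=2d,\quad w:=u-v,\quad g_u(t):=\|\nabla u(t)\|_{L^\infty},\quad g_v(t):=\|\nabla v(t)\|_{L^\infty},\quad h(t):=\|w(t)\|_{L^\infty}.
\]
The constant $C$ may change from line to line.

\section{Preliminaries}\label{sec:pre}

For $T>0$ we equip $Y$ with the norm
\[
\|f\|_{Y_T}:=\inf\big\{\|f_1\|_{L^{d,1}}+T^{1/4}\|f_2\|_{L^q}:f=f_1+f_2\big\},\qquad\|f\|_Y:=\|f\|_{Y_1}.
\]
Since $L^{d,1}\cap L^q$ is dense in $L^{d,1}$, we have $\|f\|_{Y_T}\to0$ as $T\to0$ for every $f\in Y$. We recall that $\PP$ is bounded on $L^{d,1}$ and on $L^r$ for $1<r<\infty$, and that
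\bq\label{heat}
\|\nabla e^{t\Delta}\PP f\|_{L^\infty}\le C_r\,t^{-\frac12-\frac d{2r}}\|f\|_{L^r}.
\eq

\begin{lemma}\label{L-ineq}
The following estimates hold with $C=C(d)$.
\begin{itemize}
\item[(i)] $\sup_{t>0}\|e^{t\Delta}\PP f\|_{Y_T}+\int_0^T\|\nabla e^{t\Delta}\PP f\|_{L^\infty}\,dt\le C\|f\|_{Y_T}$.
\item[(ii)] $\|f\|_{L^\infty}^2\le C\|f\|_{Y_T}\big(\|\nabla f\|_{L^\infty}+T^{-1}\|f\|_{Y_T}\big)$, and $\|f\|_{L^\infty}\le C(\|f\|_{L^r}+\|\nabla f\|_{L^\infty})$ for $r\ge1$.
\item[(iii)] $\|e^\Delta f\|_{L^\infty}\le C\min\big\{\|f\|_{L^2},\|f\|_{L^2}^{1/2}\|\nabla f\|_{L^2}^{1/2}\big\}$, and $\|f-e^\Delta f\|_{L^\infty}\le C\|\nabla f\|_{L^\infty}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{heat} with $r=q$, only the integral estimate for $f\in L^{d,1}$ needs proof. If $|f|\le\mathbf 1_A$, we use \eqref{heat} with $r=2d$ for $t\le|A|^{2/d}$ and with $r=3d/4$ for larger $t$. This gives $\int_0^\infty\|\nabla e^{t\Delta}\PP f\|_{L^\infty}\,dt\le C|A|^{1/d}$. For general $f$ we sum over the sets $A_k=\{2^{k-1}<|f|\le2^k\}$ and use $\sum_k2^k|A_k|^{1/d}\le C\|f\|_{L^{d,1}}$.

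(ii) Averaging over balls of radius $R\le\sqrt T$ gives $\|f\|_{L^\infty}\le R\|\nabla f\|_{L^\infty}+CR^{-1}\|f\|_{Y_T}$, and we optimize in $R$. Averaging over unit balls gives the second bound.

(iii) The first bound holds because $e^{-|\xi|^2}$ and $|\xi|^{-1/2}e^{-|\xi|^2}$ belong to $L^2$ when $d\ge2$. The second follows from the mean value theorem.
\end{proof}

A \emph{strong solution} on $[0,T]$ is a triple with
\begin{gather*}
\rho\in L^\infty(\R^d\times(0,T)),\quad u\in L^\infty(0,T;W^{1,\infty}),\quad\sqrt\rho\,u\in L^\infty(0,T;L^2),\\
v\in\mc([0,T];L^2\cap Y),\quad g_v\in L^1(0,T),
\end{gather*}
which satisfies the first two equations of \eqref{ENS}, with their data, in the sense of distributions, and
\bq\label{duh}
v(t)=e^{t\Delta}v_0+\int_0^te^{(t-\tau)\Delta}\PP\big(\rho w-(v\cdot\nabla)v\big)\,d\tau.
\eq
Lemma \ref{L-ineq} (i) then yields
\bq\label{Yest}
\sup_{[0,T]}\|v\|_{Y_T}+\int_0^Tg_v\,dt\le C\Big(\|v_0\|_{Y_T}+\int_0^T\big(\|\rho w\|_{Y_T}+\|v\|_{Y_T}g_v\big)\,dt\Big).
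\eq
The flow $X(\cdot,t)$ is bi-Lipschitz, $\rho(t)$ is the push-forward $X(\cdot,t)_\#\rho_0$, and
\bq\label{char}
u(X(y,t),t)=\dot X(y,t)=e^{-t}u_0(y)+\int_0^te^{\tau-t}v(X(y,\tau),\tau)\,d\tau,\qquad X(y,0)=y.
\eq

\begin{lemma}\label{L-energy}
Let $(\rho,u,v)$ be a strong solution on $[0,T]$ and let $0<t_1<T$. Then $g_v$ is bounded on $[t_1,T]$, $v(t)\in\mc^1$ for $t>0$, and
\[
v\in\mc([t_1,T];L^q)\cap L^2(t_1,T;H^2)\cap H^1(t_1,T;L^2).
\]
If $v_0\in L^q$, then $v\in\mc([0,T];L^q)$. Moreover, $E'+D=0$ and
\bq\label{Did}
\frac12D'+\|\pa_tv\|_{L^2}^2+\intr\rho|w|^2\,dx=-\intr(v\cdot\nabla)v\cdot\pa_tv\,dx-\intr\rho w\cdot(u\cdot\nabla)v\,dx.
\eq
\end{lemma}

\begin{proof}
The source in \eqref{duh} lies in $L^1(0,T;L^2)$, so $v\in L^2(0,T;H^1)$. After decreasing $t_1$ we may therefore assume $v(t_1)\in H^1\cap W^{1,\infty}$. We regard $v$ as the solution of the linear equation
\[
\pa_tv-\Delta v=\PP(\rho u-Vv),\qquad V:=\rho I+\nabla v\in L^1(0,T;L^\infty),
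\]
with source $\rho u\in L^\infty(0,T;L^2\cap L^\infty)$. By Picard iteration, this equation is uniquely solvable in $\mc([t_1,T];L^2)$ and in $\mc([t_1,T];L^2\cap L^q)$. This gives the $L^q$ statements, along with
\bq\label{Lq}
\|v(t)\|_{L^q}\le\|v(t_1)\|_{L^q}+C\int_{t_1}^t\big(\|\rho u\|_{L^q}+(\|\rho\|_{L^\infty}+g_v)\|v\|_{L^q}\big)\,d\tau,
\eq
where $t_1=0$ is allowed if $v_0\in L^q$.

By \eqref{heat}, $g_v(t)\le g_v(t_1)+C\int_{t_1}^t(t-\tau)^{-3/4}(1+g_v)\,d\tau$. Four iterations of this inequality produce a bounded kernel, so $g_v$ is bounded. The Duhamel formula for $\nabla v(t)$ thus converges in the space of bounded continuous functions. The source is now bounded in $L^2$, which gives the $H^2$ regularity.

For the identities, set $W(y,t):=w(X(y,t),t)$. Then
\[
\ddot X=-W,\qquad\dot W=-W-(\pa_tv+(u\cdot\nabla)v)\circ X.
\]
To obtain $E'+D=0$, we test the first equation with $\rho_0\dot X$ and the fluid equation with $v$. To obtain \eqref{Did}, we test the second with $\rho_0W$ and the fluid equation with $\pa_tv$. In the latter sum the terms $\pm\int\rho w\cdot\pa_tv\,dx$ cancel.
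\end{proof}

Set $J:=\nabla_yX$ and $j:=\det J>0$. At every point $y$ where $u_0$ is differentiable, \eqref{char} gives
\bq\label{Jeq}
\ddot J+\dot J=(\nabla v\circ X)J,\quad J(0)=I,\quad\dot J(0)=\nabla u_0,\qquad\nabla u\circ X=\dot JJ^{-1}.
\eq
Also $(\rho\circ X)\,j=\rho_0$ almost everywhere. We compare $J$ and $j$ with
\[
J^0:=I+(1-e^{-t})\nabla u_0,\qquad j^0:=\det J^0.
\]

\begin{lemma}\label{L-J}
If $\|\nabla u_0\|_{L^\infty}\le K$ and $G:=\int_0^Tg_v\,dt$, then on $[0,T]$
\[
|J-J^0|+|\dot J-\dot J^0|+|j-j^0|+|\pa_t(j-j^0)|\le CG,
\]
where $C$ depends only on $d$, $K$, and an upper bound for $G$.
\end{lemma}

\begin{proof}
We have $J=J^0+\int_0^t(1-e^{\tau-t})(\nabla v\circ X)J\,d\tau$. Gr\"onwall's lemma gives $|J|\le(1+K)e^G$. We insert this bound in the formula and in its time derivative, and use that the determinant is a polynomial.
\end{proof}

\begin{theorem}\label{T-loc}
Admissible data generate a unique maximal strong solution on an interval $[0,T^*)$. If $T^*<\infty$, then
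\bq\label{crit}
\int_0^{T^*}g_v\,dt=\infty\qquad\mbox{or}\qquad\operatorname*{ess\,inf}_{\R^d\times(0,T^*)}j=0.
\eq
\end{theorem}

\begin{proof}
Let $N$ bound $\|\rho_0\|_{L^\infty}+\|u_0\|_{W^{1,\infty}}+E(0)$. For $T\le1$ and $\delta\le1/4$, let $\mathcal B$ be the set of divergence-free $v\in\mc([0,T];L^2)$ such that
\[
\sup_{[0,T]}\|v\|_{L^2}\le2\|v_0\|_{L^2}+1,\qquad\sup_{[0,T]}\|v\|_{Y_T}+\int_0^Tg_v\,dt\le\delta.
\]
By lower semicontinuity of the norms, $\mathcal B$ is closed in $\mc([0,T];L^2)$. By Lemma \ref{L-ineq} (ii), $\|v\|_{L^2(0,T;L^\infty)}\le C\delta$ on $\mathcal B$.

Given $v\in\mathcal B$, define $X$ by the differential equation in \eqref{char}. For $T\le T(N)$ we have $\Lip(X-\mathrm{id})\le1/2$ and $\|\dot X\|_{W^{1,\infty}}\le C_N$. Hence $u:=\dot X\circ X^{-1}$ and $\rho:=X_\#\rho_0$ solve the first two equations of \eqref{ENS}, with $\|\rho\|_{L^\infty}+\|u\|_{W^{1,\infty}}\le C_N$. By \eqref{char} and a change of variables,
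\[
\|\sqrt\rho\,u\|_{L^2}+\|\rho w\|_{L^2}+\|\rho w\|_{Y_T}\le C_N.
\]
Let $\Phi(v)$ be the right-hand side of \eqref{duh}. Then
\begin{gather*}
\|\Phi(v)\|_{L^2}\le\|v_0\|_{L^2}+C_NT+\delta(2\|v_0\|_{L^2}+1),\\
\sup_{[0,T]}\|\Phi(v)\|_{Y_T}+\int_0^T\|\nabla\Phi(v)\|_{L^\infty}\,dt\le C\big(\|v_0\|_{Y_T}+C_NT+\delta^2\big).
\end{gather*}
Thus $\Phi(\mathcal B)\subset\mathcal B$ if we take first $\delta$ and then $T$ small.

Next let $v_1,v_2\in\mathcal B$, $\Lambda:=\sup\|v_1-v_2\|_{L^2}$, and $W_i:=\dot X_i-v_i\circ X_i$. Gr\"onwall's lemma at fixed $y$ gives
\[
|X_1-X_2|+|\dot X_1-\dot X_2|\le C\int_0^t|v_1-v_2|(X_1(y,\tau),\tau)\,d\tau.
\]
Consequently $\|X_1-X_2\|_{L^2}\le CT\Lambda$ and $\|W_1-W_2\|_{L^2}\le C\Lambda(1+Tg_{v_2})$. For a test field $\varphi$,
\[
\intr(\rho_1w_1-\rho_2w_2)\cdot\varphi\,dx=\intr\rho_0(W_1-W_2)\cdot\varphi(X_1)\,dy+\intr\rho_0W_2\cdot\big(\varphi(X_1)-\varphi(X_2)\big)\,dy.
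\]
Every convex combination of $X_1$ and $X_2$ differs from the identity by a $\frac12$-Lipschitz map. The last integral is therefore at most $C_N\|W_2\|_{L^\infty}\|X_1-X_2\|_{L^2}\|\nabla\varphi\|_{L^2}$. It follows that $\rho_1w_1-\rho_2w_2$ has norm at most $C_NT\Lambda$ in $L^1(0,T;L^2)+L^2(0,T;\dot H^{-1})$. We also have $\|v_1\otimes v_1-v_2\otimes v_2\|_{L^2(0,T;L^2)}\le C\delta\Lambda$. The energy estimate for the heat equation now gives
\[
\sup_{[0,T]}\|\Phi(v_1)-\Phi(v_2)\|_{L^2}\le(C\delta+C_NT)\Lambda.
\]
So $\Phi$ is a contraction for small $\delta$ and $T$, and its fixed point is a strong solution. The fluid velocity of any strong solution belongs to $\mathcal B$ for small $T$. This proves local uniqueness, and uniqueness follows by restarting.

Since $\|v_0\|_{Y_T}\le T^{1/4}\|v_0\|_{L^q}$, the lifespan is bounded below in terms of $N$ and $\|v_0\|_{L^q}$. Suppose that $T^*<\infty$ and that both alternatives in \eqref{crit} fail. Then $\rho$ and $\nabla u$ are bounded, by Lemma \ref{L-J} and \eqref{Jeq}. The velocity $u$ is bounded by \eqref{char}, because $\|v\|_{L^\infty}\le C(\|v\|_{L^2}+g_v)$. Finally, $\|v\|_{L^q}$ is bounded near $T^*$ by \eqref{Lq}. Hence the solution extends beyond $T^*$, a contradiction.
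\end{proof}

\section{A priori estimates for solutions with small dissipation}\label{sec:ap}

We introduce
\[
H:=\|\pa_tv\|_{L^2}^2+\|\nabla^2v\|_{L^2}^2+\intr\rho|w|^2\,dx,\qquad\Theta:=\big(H+\|\nabla v\|_{L^2}\|\nabla^2v\|_{L^2}\big)^{1/2}.
\]
The goal of this section is the following proposition, in which neither the density nor the energy is small.

\begin{proposition}\label{P-small}
For every $K\ge1$ there exist $\eta,C>0$, depending only on $d$ and $K$, with the following property. Suppose that at some time $t_0\in(0,T^*)$,
\bq\label{small}
\|\rho(t_0)\|_{L^\infty}+E(t_0)\le K,\qquad D(t_0)+\|u(t_0)\|_{W^{1,\infty}}+\|v(t_0)\|_{W^{1,\infty}}+\|v(t_0)\|_{L^q}\le\eta.
\eq
Then $T^*=\infty$, and for $t\ge t'\ge t_0$,
\begin{gather}
\frac12\le\frac{j(y,t)}{j(y,t_0)}\le2,\qquad\|u(t)\|_{W^{1,\infty}}+\|v(t)\|_{L^q}\le C,\label{P1}\\
D(t)+\int_{t'}^tH\,d\tau\le CD(t').\label{P2}
\end{gather}
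Moreover, for $0\le\gamma\le d$,
\bq\label{P3}
(1+t)^\gamma\Theta\in L^2(t_0,\infty)\quad\Longrightarrow\quad(1+t)^\gamma(g_u+g_v+h)\in L^2(t_0,\infty).
\eq
\end{proposition}

We translate $t_0$ to $0$ and assume that, for some $T<T^*$,
\bq\label{boot}
\int_0^Tg_v^2\,dt\le\delta^2,\qquad\sup_{[0,T]}\|v\|_{L^q}\le\delta.
\eq
Here $\delta$ is small in terms of $d$ and $K$, and $\eta\le\delta$. The constants below do not depend on $T$, $\delta$, or $\eta$. We estimate, in this order:
\begin{itemize}
\item[(i)] the particle velocity and the density (Lemma \ref{L-rho});
\item[(ii)] the dissipation $D$ (Lemma \ref{L-D});
\item[(iii)] the Lipschitz norm of $v$ and the drag force (Lemma \ref{L-lip}).
\end{itemize}

\begin{lemma}\label{L-rho}
The bounds \eqref{P1} hold on $[0,T]$, and
\bq\label{gu}
g_u(t)\le\eta e^{-t/2}+\int_0^te^{(\tau-t)/2}g_v(\tau)\,d\tau.
\eq
\end{lemma}

\begin{proof}
The bound on $\|u\|_{L^\infty}$ follows from \eqref{char}, \eqref{boot}, and $\|v\|_{L^\infty}\le C(\|v\|_{L^q}+g_v)$. By \eqref{Jeq}, the matrix $M:=\nabla u\circ X$ solves
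\[
\dot M+M+M^2=\nabla v\circ X.
\]
As long as $|M|\le1/2$, we have $\frac d{dt}|M|\le-\frac12|M|+g_v$. Then $|M|$ is bounded by the right-hand side of \eqref{gu}, which is at most $2\delta$. For $\delta<1/4$, a continuity argument at each $y$ proves \eqref{gu}. By Young's inequality, $\|g_u\|_{L^2(0,T)}\le3\delta$.

We now take the trace of the equation for $M$, which is \eqref{null}. Since $\tr\nabla v=0$ and $\pa_t\log j=\tr M$,
\[
\log\frac{j(y,t)}{j(y,0)}=\tr M(y,0)-\tr M(y,t)-\int_0^t\tr(M^2)\,d\tau.
\]
The right-hand side is at most $d(3\delta+9\delta^2)\le\log2$ in absolute value.
\end{proof}

In particular, $\rho\le2K$ on $[0,T]$.

\begin{lemma}\label{L-D}
The estimate \eqref{P2} holds for $0\le t'\le t\le T$.
\end{lemma}

\begin{proof}
We write $u=v+w$ in the last term of \eqref{Did}. By Young's inequality, the right-hand side of \eqref{Did} is at most
\[
\frac12\|\pa_tv\|_{L^2}^2+\frac12\intr\rho|w|^2\,dx+C\|(v\cdot\nabla)v\|_{L^2}^2+g_v^2D.
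\]
The fluid equation gives $\|\nabla^2v\|_{L^2}\le\|\pa_tv\|_{L^2}+\|(v\cdot\nabla)v\|_{L^2}+\|\rho w\|_{L^2}$. Hence, for some $c=c(K)>0$,
\[
D'+cH\le C\|(v\cdot\nabla)v\|_{L^2}^2+2g_v^2D.
\]
If $d\ge3$, then $\|v\|_{L^d}\le\|v\|_{L^2}^{1/(d-1)}\|v\|_{L^q}^{(d-2)/(d-1)}\le C\delta^{1/2}$, and so
\[
\|(v\cdot\nabla)v\|_{L^2}^2\le C\|v\|_{L^d}^2\|\nabla^2v\|_{L^2}^2\le C\delta H.
\]
If $d=2$, Ladyzhenskaya's inequality gives
\[
\|(v\cdot\nabla)v\|_{L^2}^2\le C\|v\|_{L^2}\|\nabla v\|_{L^2}^2\|\nabla^2v\|_{L^2}\le CDH^{1/2}.
\]
In both cases, $D'+\frac c2H\le C(g_v^2+D)D$ for small $\delta$. Since $\int_0^T(g_v^2+D)\,dt\le1+K$, Gr\"onwall's lemma completes the proof.
\end{proof}

For a function $f$ of time, write $[f]_\gamma:=\|(1+t)^\gamma f\|_{L^2(0,T)}$.

\begin{lemma}\label{L-lip}
For $0\le\gamma\le d$,
\[
[g_u]_\gamma+[g_v]_\gamma+[h]_\gamma+\big[\|\rho w\|_{L^q}\big]_\gamma\le C(\eta+[\Theta]_\gamma).
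\]
\end{lemma}

\begin{proof}
Since $1+t\le(1+\tau)(1+t-\tau)$, convolution in time with $e^{-t}$, $e^{-t/2}$, or $t^{-3/4}\mathbf 1_{(0,1)}$ is bounded for $[\,\cdot\,]_\gamma$. By \eqref{gu}, it suffices to estimate the last three terms. They are finite by Lemma \ref{L-energy}, because the new time origin is a positive time of the original solution.

We compare $u$ with the smoothed fluid velocity. The field $z:=u-e^\Delta v$ satisfies
\[
\pa_tz+(u\cdot\nabla)z+z=(v-e^\Delta v)-e^\Delta\pa_tv-(u\cdot\nabla)e^\Delta v.
\]
By Lemma \ref{L-ineq} (iii) and the bound on $u$, the right-hand side is bounded in $L^\infty$ by $C(g_v+\Theta)$. We integrate along the characteristics and use $h\le\|z\|_{L^\infty}+Cg_v$ to get
\bq\label{h}
[h]_\gamma\le C\big(\eta+[g_v]_\gamma+[\Theta]_\gamma\big).
\eq
For every $\sigma>0$, interpolation gives
\bq\label{force}
\|\rho w\|_{L^q}\le\|\rho w\|_{L^2}^{1/d}\|\rho w\|_{L^\infty}^{1-1/d}\le\sigma h+C_\sigma\Theta.
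\eq
Next we apply Duhamel's formula on $[(t-1)_+,t]$. By \eqref{heat}, \eqref{boot}, and Lemma \ref{L-ineq} (iii) applied to $\nabla v$,
\[
g_v(t)\le\eta\mathbf 1_{t\le1}+C\Theta(t-1)\mathbf 1_{t>1}+C\int_{(t-1)_+}^t(t-\tau)^{-3/4}\big(\|\rho w\|_{L^q}+\delta g_v\big)\,d\tau.
\]
Together with \eqref{h} and \eqref{force}, this yields
\[
[g_v]_\gamma\le C_\sigma(\eta+[\Theta]_\gamma)+C(\sigma+\delta)[g_v]_\gamma.
\]
We absorb the last term by taking $\sigma$ and $\delta$ small, and then return to \eqref{h} and \eqref{force}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-small}]
Fix $\delta$ as required in the three lemmas. By Lemma \ref{L-D}, $\sup D+\int_0^TH\,dt\le C\eta$. Since $\int_0^TD\,dt\le K$, the Cauchy--Schwarz inequality gives $[\Theta]_0\le C\eta^{1/4}$. Lemma \ref{L-lip} then implies
\[
[g_v]_0+\big[\|\rho w\|_{L^q}\big]_0\le C\eta^{1/4}.
\]
By Lemma \ref{L-ineq} (iii),
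\[
\|e^\Delta v\|_{L^q}\le\|v\|_{L^2}^{1/d}\|e^\Delta v\|_{L^\infty}^{1-1/d}\le C\eta^{1/8}.
\]
Duhamel's formula on $[(t-1)_+,t]$ therefore gives
\[
\|v(t)\|_{L^q}\le C\eta^{1/8}+C\int_{(t-1)_+}^t\big(\|\rho w\|_{L^q}+\delta g_v\big)\,d\tau\le C\eta^{1/8}.
\]
For $\eta$ small, \eqref{boot} thus holds with $\delta/2$ in place of $\delta$. By continuity, \eqref{boot} holds for all $T<T^*$. Now \eqref{crit} and Lemma \ref{L-rho} exclude $T^*<\infty$. Letting $T\to\infty$ in the three lemmas gives \eqref{P1}--\eqref{P3}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:main}

\subsection{Estimates on a finite time interval}

\begin{lemma}\label{L-finite}
Assume (i) of Theorem \ref{T1}, and set $\e:=\|v_0\|_Y+\|\rho_0u_0\|_Y$. Let $T_1\ge1$. If $\e$ is small in terms of $d$, $K$, and $T_1$, then $T^*>2T_1$, and on $[0,2T_1]$
\[
\frac1{2K}\le j\le C,\qquad\|u(t)\|_{W^{1,\infty}}\le Ce^{-t}+C_{T_1}\e,\qquad\|v(t)\|_Y+\int_0^tg_v\,d\tau\le C_{T_1}\e.
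\]
Here $C$ depends only on $d$ and $K$.
\end{lemma}

\begin{proof}
We have $j^0\ge\kappa(u_0)\ge1/K$. By Lemma \ref{L-J}, there is $\delta_0=\delta_0(d,K)\le1$ such that $\int_0^Tg_v\,dt\le\delta_0$ implies
\bq\label{jb}
\frac1{2K}\le j\le C,\qquad g_u(t)\le Ce^{-t}+C\int_0^Tg_v\,d\tau\qquad\mbox{on }[0,T].
\eq
Suppose that this bound on $\int_0^Tg_v\,dt$ holds for some $T<T^*$ with $T\le2T_1$. Then $\rho\le2K^2$, and composition with $X^{\pm1}$ is bounded on $Y$. By \eqref{char},
\[
\|\rho u(t)\|_Y\le C\|\rho_0\dot X(t)\|_Y\le C\e+C\int_0^t\|v\|_Y\,d\tau.
\]
Let $N(t):=\sup_{[0,t]}\|v\|_Y+\int_0^tg_v\,d\tau$. Lemma \ref{L-ineq} (i) and \eqref{duh} give
\[
N(t)\le C_{T_1}\Big(\e+\int_0^t(1+g_v)N\,d\tau\Big).
\]
Hence $N(T)\le C_{T_1}\e$, which is at most $\delta_0/2$ for small $\e$. By continuity and \eqref{crit}, we have $T^*>2T_1$, and these bounds hold with $T=2T_1$. Finally, Lemma \ref{L-ineq} (ii) gives $\int_0^{2T_1}\|v\|_{L^\infty}\,dt\le C_{T_1}\e$. The bound on $u$ follows from \eqref{char} and \eqref{jb}.
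\end{proof}

\subsection{Global-in-time existence}
Let $\eta$ be the constant of Proposition \ref{P-small} with $2K^2+K$ in place of $K$. It does not depend on $T_1$. For small $\e$, the energy identity and Lemma \ref{L-finite} give $\int_0^{2T_1}(D+g_v)\,dt\le K+1$. Thus there is $t_0\in[T_1,2T_1]$ with
\[
D(t_0)+g_v(t_0)\le\frac{K+1}{T_1}.
\]
By Lemmas \ref{L-finite} and \ref{L-ineq} (ii),
\[
\|u(t_0)\|_{W^{1,\infty}}+\|v(t_0)\|_{W^{1,\infty}}\le\frac C{T_1}+C_{T_1}\e,\qquad\|v(t_0)\|_{L^q}\le C\|v(t_0)\|_{L^\infty}^{1-1/d}.
\]
We choose $T_1$ large and then $\e_0$ small so that \eqref{small} holds. Proposition \ref{P-small} gives $T^*=\infty$. The bounds on $\rho$ and $u$ follow from Lemma \ref{L-finite} and \eqref{P1}.

\subsection{Large-time behavior}
By \eqref{P2}, for $t\ge2t_0$,
\bq\label{tD}
tD(t)\le C\int_{t/2}^tD\,d\tau\le CE(t/2).
\eq
Since $D$ is integrable, $tD(t)\to0$. To treat $E$, we use the projected total momentum $U:=v+\PP(\rho u)$. The drag cancels in its equation:
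\bq\label{Ueq}
\pa_tU=\Delta v-\PP\nabla\cdot(v\otimes v+\rho u\otimes u).
\eq
Let $\Pi_R$ be the Fourier projection onto $\{|\xi|\le R\}$. We have $\|U\|_{L^2}\le CE^{1/2}$ and
\[
2E=\intr U\cdot v\,dx+\intr\rho u\cdot w\,dx\le\|\Pi_RU\|_{L^2}\|v\|_{L^2}+R^{-1}\|U\|_{L^2}\|\nabla v\|_{L^2}+(2ED)^{1/2}.
\]
Consequently there is $C_1\ge1$ such that
\bq\label{split}
E\le C_1\big(\|\Pi_RU\|_{L^2}^2+R^{-2}D\big)\qquad\mbox{for }0<R\le1.
\eq
For $t\ge t_0$ the norm $\|v\|_{L^d}$ is bounded. Sobolev's inequality if $d\ge3$, and Ladyzhenskaya's if $d=2$, then give $\|v\otimes v\|_{L^2}\le CD^{1/2}$. Since $\rho|u|^2\le2\rho|u||w|+\rho|v|^2$, we also have $\|\rho u\otimes u\|_{L^2}\le CD^{1/2}$. By \eqref{Ueq},
\[
\|\Pi_RU(t)\|_{L^2}\le\|\Pi_RU(t_0)\|_{L^2}+CR\int_{t_0}^tD^{1/2}\,d\tau.
\]
With $R=t^{-1/2}$ the right-hand side tends to zero, because $D^{1/2}=o(t^{-1/2})$. Now \eqref{split} gives $E(t)\to0$, and Theorem \ref{T1} is proved.

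\begin{proof}[Proof of Corollary \ref{C1}]
The rescaling $(\rho,u,v)\mapsto(\rho,\sqrt\beta u,\sqrt\beta v)(\sqrt\beta x,\beta t)$ transforms the system into \eqref{ENS}. It preserves $\|\rho_0\|_{L^\infty}$ and, since $d=2$, also $E(0)$. As $\beta\to0$, the rescaled $u_0$ tends to zero in $W^{1,\infty}$. The quantity in Theorem \ref{T1} (ii) becomes $\|v_0\|_{Y_\beta}+\|\rho_0u_0\|_{Y_\beta}$, which also tends to zero. So Theorem \ref{T1} applies with a fixed $K$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec:large}

In this section, constants may depend on the solution, and $t_0$ is as in Section \ref{sec:main}.

\subsection{Decay rate and asymptotic profile}
Set $\mathcal I(t):=\int_0^tE\,d\tau$. Conservation of mass gives $\|\rho u\|_{L^1}\le CE^{1/2}$. Writing $\Delta v=\Delta U-\Delta\PP(\rho u)$ in \eqref{Ueq}, we obtain
\bq\label{Uhat}
\big|\widehat U(\xi,t)-e^{-t|\xi|^2}\widehat U(\xi,0)\big|\le C|\xi|^2\int_0^te^{-(t-\tau)|\xi|^2}E^{1/2}\,d\tau+C|\xi|\,\mathcal I(t).
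\eq
Thus $|\widehat U|\le C(1+|\xi|\mathcal I)$ and $\|\Pi_RU\|_{L^2}^2\le CR^d(1+R^2\mathcal I^2)$. We use \eqref{split} with $R^2=L/(L+t)$ and $L=(d+1)C_1$. Since $E'=-D$,
\[
\frac d{dt}\big((L+t)^{d+1}E\big)\le C(L+t)^{d/2}\Big(1+\frac{\mathcal I^2}{L+t}\Big).
\]
The function $\mathcal I$ is nondecreasing, so integration gives
\bq\label{EI}
\mathcal I'(t)=E(t)\le C(1+t)^{-d/2}\Big(1+\frac{\mathcal I(t)^2}{1+t}\Big).
\eq
By Theorem \ref{T1}, $\mathcal I(t)=o(t)$. As $d\ge2$, \eqref{EI} implies $\mathcal I'\le(C+\mathcal I/4)/(1+t)$ for large $t$. Hence $\mathcal I\le C(1+t)^{1/4}$. From \eqref{EI}, \eqref{tD}, and \eqref{P2} we conclude that, for $t\ge t_0$,
\bq\label{rates}
E(t)\le Ct^{-d/2},\qquad D(t)+\int_t^\infty H\,d\tau\le Ct^{-1-d/2}.
\eq

An integrable divergence-free field has mean zero, so $\intr(v_0+\rho_0u_0)\,dx=m_0$. Fix $\lambda>0$. For $|\xi|\le\lambda t^{-1/2}$, \eqref{Uhat} gives
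\[
|\widehat v-\widehat\Gamma|(\xi,t)\le\big|\widehat{v_0}(\xi)+\widehat{\rho_0u_0}(\xi)-m_0\big|+CE(t)^{1/2}+\frac{C\lambda^2}t\int_0^tE^{1/2}\,d\tau+\frac{C\lambda\,\mathcal I(t)}{\sqrt t}.
\]
The right-hand side tends to zero uniformly in such $\xi$. The remaining frequencies contribute at most
\[
\lambda^{-1}t^{1/2}\|\nabla(v-\Gamma)\|_{L^2}\le C\lambda^{-1}t^{-d/4}
\]
to $\|v-\Gamma\|_{L^2}$. We let $t\to\infty$ and then $\lambda\to\infty$ to obtain $\|v-\Gamma\|_{L^2}=o(t^{-d/4})$. Averaging the symbol of $\PP$ over the sphere gives
\bq\label{Gamma}
\|\Gamma(t)\|_{L^2}^2=\frac{d-1}d\,\frac{|m_0|^2}{(8\pi t)^{d/2}},\qquad\Gamma(0,t)=\frac{d-1}d\,\frac{m_0}{(4\pi t)^{d/2}}.
\eq
This proves (i).

\subsection{Behavior of the density}
By \eqref{rates}, $\int_t^{2t}\Theta^2\,d\tau\le Ct^{-(d+1)/2}$. Set $\omega(t):=(1+t)^{d/4+1/8}$. Summing over dyadic intervals and using \eqref{P3}, we get
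\bq\label{omega}
\omega\,(\Theta+g_u+g_v+h)\in L^2(t_0,\infty).
\eq
Since $\omega^{-1}\in L^2$, the functions $g_u$ and $g_v$ are integrable on $(0,\infty)$.

The maps $Z_t:=X(\cdot,t)-b(t)$ fix the origin and are uniformly bi-Lipschitz. Their gradients $J(t)$ converge in $L^\infty$, because $\dot J=(\nabla u\circ X)J$. Hence $Z_t$ converges locally uniformly to a bi-Lipschitz map $Z_\infty$, and $\rho(\cdot+b(t),t)=(Z_t)_\#\rho_0$ converges weakly in $L^2$ to $\rho_\infty:=(Z_\infty)_\#\rho_0$. Moreover,
\[
\|\rho(t)\|_{L^2}^2=\intr\frac{\rho_0^2}{j}\,dy\longrightarrow\intr\frac{\rho_0^2}{\det\nabla Z_\infty}\,dy=\|\rho_\infty\|_{L^2}^2,
\]
so the convergence is strong in $L^2$. The masses are equal, so Scheff\'e's lemma gives convergence in $L^1$. The uniform bound on $\rho$ then gives convergence in $L^r$ for all $r<\infty$.

If $d\ge3$, then
\[
\|v\|_{L^\infty}\le\|e^\Delta v\|_{L^\infty}+Cg_v\le C(D^{1/2}+g_v),
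\]
which is integrable by \eqref{rates}. By \eqref{char}, $\dot b$ is integrable, and $b$ converges.

Let $d=2$. By \eqref{rates}, $\int_t^{2t}\|\nabla^2(v-\Gamma)\|_{L^2}^2\,d\tau\le Ct^{-2}$. Agmon's inequality $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/2}\|\nabla^2f\|_{L^2}^{1/2}$, part (i), and H\"older's inequality give
\[
\int_t^{2t}\|v-\Gamma\|_{L^\infty}\,d\tau\le o(t^{-1/4})\,t^{3/4}\,(t^{-2})^{1/4}=o(1).
\]
Thus $\int_1^t\|v-\Gamma\|_{L^\infty}\,d\tau=o(\log t)$. Since $\ddot b+\dot b=v(b,t)$ and $\dot b$ is bounded,
\[
b(t)=\int_1^t\Gamma(b(\tau),\tau)\,d\tau+o(\log t).
\]
The bound $\|\Gamma\|_{L^\infty}\le C/t$ first gives $b=O(\log t)$. The bound $\|\nabla\Gamma\|_{L^\infty}\le Ct^{-3/2}$ then allows us to replace $\Gamma(b(\tau),\tau)$ by $\Gamma(0,\tau)$, with a bounded error in the integral. By \eqref{Gamma}, $\Gamma(0,\tau)=m_0/(8\pi\tau)$. This proves (ii).

\subsection{Classical solutions}
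We use the Moser inequality
\[
\|\nabla^{k_1}f_1\,\nabla^{k_2}f_2\|_{L^2}\le C\big(\|f_1\|_{L^\infty}\|\nabla^kf_2\|_{L^2}+\|f_2\|_{L^\infty}\|\nabla^kf_1\|_{L^2}\big),\qquad k_1+k_2=k.
\]
Differentiating \eqref{ENS} and using that $\rho$ is bounded, we obtain
\begin{align}
\frac d{dt}\|\nabla^k\rho\|_{L^2}&\le Cg_u\|\nabla^k\rho\|_{L^2}+C\|\nabla^{k+1}u\|_{L^2},\label{ta}\\
\frac d{dt}\|\nabla^ku\|_{L^2}+\|\nabla^ku\|_{L^2}&\le Cg_u\|\nabla^ku\|_{L^2}+\|\nabla^kv\|_{L^2},\label{tb}\\
\frac d{dt}\|\nabla^{k+1}v\|_{L^2}^2+\|\nabla^{k+2}v\|_{L^2}^2&\le Cg_v\|\nabla^{k+1}v\|_{L^2}^2+C\|\nabla^kw\|_{L^2}^2+Ch^2\|\nabla^k\rho\|_{L^2}^2.\label{tc}
\end{align}

We first check that the regularity persists. In the proof of Theorem \ref{T-loc}, let $v\in\mathcal B$ satisfy
\[
\mathcal N(v):=\|v\|_{L^\infty(0,T;H^{s+1})}+\|v\|_{L^2(0,T;H^{s+2})}<\infty.
\]
The $H^{s+2}$ solution of the forced Burgers equation exists as long as it is bounded in $W^{1,\infty}$; see \cite[Chapter 4]{BCD}. Hence $(\rho,u)\in\mc([0,T];H^s\times H^{s+2})$. By \eqref{ta} and \eqref{tb}, its norm is at most $C_0+C_{N,s}T^{1/2}\mathcal N(v)$, where $C_0$ depends only on the data. We estimate $\rho w-\nabla\cdot(v\otimes v)$ in $L^2(0,T;H^s)$ by the Moser inequality, using $\|v\|_{L^2(0,T;L^\infty)}\le C\delta$. With a larger $C_0$, this gives
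\[
\mathcal N(\Phi(v))\le C_0+\big(C_s\delta+C_{N,s}T^{1/2}\big)\mathcal N(v).
\]
So $\mathcal N$ stays bounded along the iterates $\Phi^n(0)$, for $\delta$ and $T$ depending only on $d$, $s$, $N$, and $\|v_0\|_{L^q}$. The quantities $N$ and $\|v\|_{L^q}$ are bounded along the global solution. It therefore belongs to $\mc([0,\infty);H^s\times H^{s+2}\times H^{s+1})$ and is classical.

It remains to prove the uniform bounds, and it suffices to work on $(t_0,\infty)$. Since $g_u\in L^1$, \eqref{tb} gives
\bq\label{uconv}
\|\nabla^ku(t)\|_{L^2}\le Ce^{-t}+C\int_0^te^{\tau-t}\|\nabla^kv\|_{L^2}\,d\tau,\qquad0\le k\le s+2.
\eq
In particular, $\|u(t)\|_{L^2}\le C(1+t)^{-d/4}$. The equation $\pa_tw+(u\cdot\nabla)w+w=-\pa_tv-(u\cdot\nabla)v$ gives
\[
\frac d{dt}\|w\|_{L^2}+\|w\|_{L^2}\le Cg_u\|w\|_{L^2}+\Theta+\|u\|_{L^2}g_v.
\]
By \eqref{omega}, it follows that $\omega\|w\|_{L^2}\in L^2$.

We now show by induction that
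\bq\label{ind}
\omega\|\nabla^{k+1}v\|_{L^2}\in L^2\qquad\mbox{for }1\le k\le s+1.
\eq
The case $k=1$ is contained in \eqref{omega}. Assume \eqref{ind} for some $k\le s$. By \eqref{uconv}, $\omega\|\nabla^{k+1}u\|_{L^2}\in L^2$. Thus $\|\nabla^{k+1}u\|_{L^2}\in L^1$, and \eqref{ta} shows that $\|\nabla^k\rho\|_{L^2}$ is bounded. Interpolating between $w$ and $\nabla^{k+1}w$ gives $\omega\|\nabla^kw\|_{L^2}\in L^2$. We multiply \eqref{tc} by $\omega^2$ and use $\omega'\le C\omega$, $g_v\in L^1$, and $\omega h\in L^2$. Gr\"onwall's lemma shows that $\omega\|\nabla^{k+1}v\|_{L^2}$ is bounded and that \eqref{ind} holds for $k+1$.

The last step of the induction bounds $\|\nabla^s\rho\|_{L^2}$ and $\omega\|\nabla^{s+1}v\|_{L^2}$. By \eqref{ind} with $k=s+1$ and \eqref{uconv}, $\omega\|\nabla^{s+2}u\|_{L^2}$ is bounded as well. Since $\omega\ge(1+t)^{d/4}$, interpolation with the $L^2$ bounds proves (iii).

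\section{Proof of Theorem \ref{T3}}\label{sec:blow}

Since $u_0\in\mc^1$, the functions $j$ and $j^0$ are continuous, and Lemma \ref{L-J} holds at every $y$. Constants in this section depend only on $d$, $u_0$, and $\zeta$.

\subsection{The unperturbed Jacobian}
By the definition of $T_*$, we have $j^0>0$ for $t<T_*$, and $j^0(y_*,T_*)=0$ for some $y_*$. At every zero of $j^0(\cdot,T_*)$, the simplicity of $\lambda_*$ gives $\pa_tj^0<0$. Moreover, $j^0\to1$ as $|y|\to\infty$, uniformly in $t$.

We claim that there are $c\in(0,1/4]$ and $\zeta_0\in(0,T_*)$ such that
\bq\label{trans}
j^0\le2c\quad\Longrightarrow\quad\pa_tj^0\le-2c\qquad\mbox{on }\R^d\times[0,T_*+\zeta_0].
\eq
Otherwise, a bounded sequence of counterexamples would accumulate at a point with $t\le T_*$, $j^0\le0$, and $\pa_tj^0\ge0$, which is impossible.

We may assume $\zeta\le\zeta_0$. Set $T_1:=T_*+\zeta$. By \eqref{trans} and compactness,
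\[
j^0(y_*,T_1)\le-2c\zeta,\qquad c_\zeta:=\inf_{\R^d\times[0,T_*-\zeta]}j^0>0.
\]
By Lemma \ref{L-J}, we can fix $\delta\le1$ such that $\int_0^Tg_v\,dt\le\delta$ implies
\bq\label{close}
|j-j^0|+|\pa_t(j-j^0)|\le\min\{c,\ c\zeta,\ c_\zeta/2\}\qquad\mbox{on }[0,T].
\eq

\subsection{Control of the fluid up to the collapse}
Let $T<T^*$ with $T\le T_1$, and suppose that $\int_0^Tg_v\,dt\le\delta$. By \eqref{trans} and \eqref{close}, $j\le c$ implies $\pa_tj\le-c$. Once $j(y,\cdot)$ is below $c$, it therefore keeps decreasing at rate at least $c$. As $j(y,T)>0$, we obtain
\[
j(y,t)\ge c\min\{1,T-t\}\qquad\mbox{for }0\le t\le T.
\]
Since $\|\rho\|_{L^r}^r=\intr\rho_0^rj^{1-r}\,dy$, it follows that
\bq\label{rhoLr}
\|\rho(t)\|_{L^r}\le C\e(T-t)^{-1+1/r},\qquad1\le r\le\infty.
\eq
The energy is bounded and $\|v\|_{L^\infty}\le C(\|v\|_{L^2}+g_v)$, so \eqref{char} gives $\|u\|_{L^\infty}\le C$. We insert \eqref{rhoLr} with $r=q$ and $r=\infty$ into \eqref{Lq}. Gr\"onwall's lemma yields
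\[
\|v(t)\|_{L^q}\le C\e(T-t)^{-C\e}.
\]
Using $L^{3d/2}\subset Y$ and H\"older's inequality, we find
\[
\|\rho w\|_Y\le C\|\rho\|_{L^{3d/2}}+C\|\rho\|_{L^{6d}}\|v\|_{L^{2d}}\le C\e(T-t)^{-1+\frac1{6d}-C\e}.
\]
Take $\e$ so small that $C\e\le1/(12d)$. Then $\int_0^T\|\rho w\|_Y\,dt\le C\e$, with $C$ independent of $T$. Lemma \ref{L-ineq} (i), \eqref{duh}, and Gr\"onwall's lemma give $\sup_{[0,T]}\|v\|_Y\le C\e$. By \eqref{Yest},
\[
\int_0^Tg_v\,dt\le C\e\le\frac\delta2
\]
for small $\e$. By continuity, this bound and \eqref{close} hold for all $T<T^*$ with $T\le T_1$.

\subsection{Formation of the singularity}
If $T^*>T_1$, then \eqref{close} gives $j(y_*,T_1)\le-c\zeta<0$, which is impossible. Hence $T^*\le T_*+\zeta$. Since $\int_0^{T^*}g_v\,dt\le\delta$, the criterion \eqref{crit} forces $\inf j=0$ on $\R^d\times[0,T^*)$. On the other hand, \eqref{close} gives $j\ge c_\zeta/2$ for $t\le T_*-\zeta$. Therefore $T^*\ge T_*-\zeta$.

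By \eqref{close}, $\pa_tj$ is bounded, and $j\ge1/2$ outside a fixed closed ball $B$. Also, $j$ is bounded away from zero on $\R^d\times[0,T]$ for each $T<T^*$. It follows that $\min_Bj(\cdot,t)\to0$ as $t\to T^*$. Since $\pa_t\log j=(\nabla\cdot u)\circ X$, the integral $\int_0^{T^*}\|\nabla\cdot u\|_{L^\infty}\,dt$ diverges. If $\rho_0$ is continuous and positive, then
\[
\|\rho(t)\|_{L^\infty}\ge\frac{\min_B\rho_0}{\min_Bj(\cdot,t)}\longrightarrow\infty\qquad\mbox{as }t\to T^*.
\]
This completes the proof of Theorem \ref{T3}.

\end{document}
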